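\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\proofstep}[1]{\leavevmode\par\medskip\noindent\textbf{#1}\enspace}
\allowdisplaybreaks[2]
\title{Amplitude blow-up and its critical regularity\\for the Geng--Xue system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Classical solutions of the Camassa--Holm, Degasperis--Procesi, and
Novikov equations stay bounded up to their first singularity.
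We show that this fails for the Geng--Xue system, the integrable
two-component system that contains the last two equations.
For every integer $k\ge1$, we construct data in $C_c^\infty$ whose
solution grows like $(T-t)^{-k}$ on a whole interval, with an explicit
profile. These solutions cannot be continued as weak solutions.
Smooth data with amplitude blow-up in arbitrarily short time are dense
in $(H^s)^2$ for every $s<3/2$, whereas the $H^{3/2}$ norms bound the
amplitude for a uniform time. The density proof uses a further result:
every smooth decaying solution of the three-component
Degasperis--Procesi system is a limit of rapidly oscillating
Geng--Xue solutions.
\end{abstract}

\section{Introduction}

This paper concerns the singularities of the Geng--Xue (GX) system
\begin{equation}\label{gx}
\begin{cases}
m_t+uvm_x+3vu_xm=0,\\[2pt]
n_t+uvn_x+3uv_xn=0,\\[2pt]
m=u-u_{xx},\qquad n=v-v_{xx}.
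\end{cases}
\end{equation}
Geng and Xue \cite{GX} obtained it from a $3\times3$ Lax pair.
Its peakon solutions were computed by Lundmark and Szmigielski
\cite{LS1,LS2} and by Shuaib and Lundmark \cite{SL}.

The Cauchy problem is locally well-posed in $(H^s)^2$ for $s>3/2$,
by a theorem of Himonas and Mantzavinos \cite{HM}.
Continuation criteria appear in \cite{CQZ,LY1}, and solutions are
global when neither momentum changes sign \cite{LHW,LY3}.
S.~Liu and Yin \cite{LY1,LY2,LY3} proved that a large initial slope
leads to a singularity in finite time. In \cite{LY3} they deduced
norm inflation in $H^{3/2}$ and in other critical spaces.
The singularities found there are instances of \emph{wave breaking}:
a slope becomes unbounded while $u$ and $v$ stay bounded.

The choices $v\equiv1$ and $v\equiv u$ in \eqref{gx} give the
Degasperis--Procesi (DP) and Novikov equations,
\[
m_t+um_x+3u_xm=0,\qquad m_t+u^2m_x+3uu_xm=0.
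\]
For these equations, as for the Camassa--Holm (CH) equation \cite{CE},
every first singularity is wave breaking. For CH and Novikov the
amplitude bound comes from conservation of the $H^1$ norm, and for DP
it was proved by Y.~Liu and Yin \cite{LiuYinDP}. All three equations
have global weak solutions that continue past the singularity
\cite{BC,CK,CCL}.

The conserved energy $\int(uv+u_xv_x)\,dx$ of \eqref{gx} is indefinite
and gives no such bound. Peakon amplitudes may grow exponentially as
$t\to\infty$. On the other hand, the finite-time collision studied in
\cite[Section~8]{LS2} produces a bounded shock and has a natural
continuation. This leads to two basic questions.
Is every singularity of GX wave breaking?
Can every classical solution be continued as a global weak solution?
We answer both in the negative. Peakons whose amplitude becomes
infinite are known for some other equations of CH type
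\cite{AR,Rogue}. The solutions constructed here are $C^\infty$ until
the moment at which they become infinite on an interval.

We also determine the Sobolev regularity below which this can happen
arbitrarily fast. The proof passes through the three-component
Degasperis--Procesi (3DP) system, studied in \cite{Li,LY3}:
\begin{equation}\label{3dp}
\begin{cases}
\rho_t+(\rho uv)_x=0,\\[2pt]
m_t+uvm_x+3vu_xm+\rho^2u=0,\\[2pt]
n_t+uvn_x+3uv_xn-\rho^2v=0.
\end{cases}
\end{equation}
GX is the case $\rho\equiv0$. We show that the whole of 3DP is in turn
generated by oscillations of GX solutions.

\subsection{Notation}
We work with real functions and write $H^\infty=\bigcap_sH^s(\R)$,
$f_+=\max\{f,0\}$, and $P(x)=\frac12e^{-|x|}$, so that
$P*f=(1-\partial_x^2)^{-1}f$.
A \emph{smooth solution} of \eqref{gx} or \eqref{3dp} is one whose
components are continuous in time with values in $H^\infty$.
Its lifespan is denoted by $T^*$. We write $A\asymp B$ if $A/B$ lies
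between two positive constants.

\subsection{Main results}

\begin{theorem}[Amplitude blow-up]\label{thm:blowup}
Let $k\ge1$ be an integer, $T>0$, and $0<\ell<\ell'$.
There are $u_0,v_0\in C_c^\infty(\R)$ such that the smooth solution of
\eqref{gx} has lifespan $T$, is supported in $[-\ell',\ell']$ for
$0\le t<T$, and satisfies
\[
\bigl\|(T-t)^ku(t)-\sinh\bigl((\ell-|x|)_+\bigr)\bigr\|_{L^\infty}
\le C(T-t),\qquad \|v(t)\|_{W^{1,\infty}}\le C
\]
for $0\le t<T$.
\end{theorem}

\begin{remark}
The function $u$ is not integrable on $(0,T)\times(-\ell,\ell)$, and
$u(t)$ has no limit in distributions as $t\uparrow T$.
Hence no global weak solution can agree with the classical solution on
$[0,T)$, for any notion of weak solution in which $u$ is locally
integrable in $(t,x)$ or weakly continuous in time.

Since the support stays in a fixed interval, the theorem also holds
on the circle. By adding translates with disjoint supports, one
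obtains blow-up on finitely many intervals at the same time, with the
rate, the sign, and the component prescribed on each of them.
\end{remark}

\begin{theorem}[Critical regularity for amplitude blow-up]\label{thm:critical}
\leavevmode
\begin{enumerate}
\item[\rm(i)] Let $s<3/2$ and $(u_*,v_*)\in(H^\infty)^2$, and let $T>0$
be smaller than the lifespan of $(u_*,v_*)$.
For every $\varepsilon>0$ there are Schwartz data $(u_0,v_0)$ with
\[
\|u_0-u_*\|_{H^s\cap W^{1,\infty}}
+\|v_0-v_*\|_{H^s\cap W^{1,\infty}}<\varepsilon
\]
such that the smooth solution of \eqref{gx} has lifespan $T$ and, on
some nonempty open interval $J$,
\[
\liminf_{t\uparrow T}\ (T-t)\inf_{x\in J}u(t,x)>0.
\]
\item[\rm(ii)] There are absolute constants $c,C>0$ such that every
smooth solution of \eqref{gx} satisfies
\[
\|u(t)\|_{L^\infty}\le C\|u_0\|_{H^{3/2}},\qquad
\|v(t)\|_{L^\infty}\le C\|v_0\|_{H^{3/2}}
\]
whenever $0\le t<T^*$ and
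$t\,\|u_0\|_{H^{3/2}}\|v_0\|_{H^{3/2}}\le c$.
\end{enumerate}
\end{theorem}

\begin{remark}
Fix $T_0>0$. By Theorem~\ref{thm:critical}, the smooth data whose
amplitude blows up before time $T_0$ are dense in $(H^s)^2$ if and only
if $s<3/2$. The lifespan itself is not bounded below on balls of
$(H^{3/2})^2$, by \cite{LY3}. Part~{\rm(ii)} says that all sufficiently
early singularities in such a ball are wave breaking.
We do not claim that amplitude blow-up is stable under perturbation
of the data.
\end{remark}

\begin{theorem}[3DP as a limit of GX]\label{thm:limit}
Let $(\rho,u,v)$ be a smooth solution of \eqref{3dp} on $[0,T]$.
For all large $j$, the smooth solution $(u^j,v^j)$ of \eqref{gx} with
data
\begin{equation}\label{osc}
u^j_0=u_0+\sqrt2\,j^{-3/2}\rho_0\sin jx,\qquad
v^j_0=v_0+\sqrt2\,j^{-3/2}\rho_0\cos jx
\end{equation}
exists on $[0,T]$, and
\[
\sup_{0\le t\le T}\bigl(\|u^j(t)-u(t)\|_{W^{1,\infty}}
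+\|v^j(t)-v(t)\|_{W^{1,\infty}}\bigr)\le Cj^{-1/2}.
\]
Moreover, $n^ju^j_x\to nu_x+\rho^2$ in distributions.
\end{theorem}

\begin{remark}
For $\rho_0\in C_c^\infty$, the oscillations in \eqref{osc} tend to zero
in every Besov space $B^s_{p,r}$ with $s<3/2$. As a result, GX is
ill-posed in all these spaces; see Example~\ref{ex:holder}.
They include $C^{1,\alpha}$ for $\alpha<1/2$. They also include
$B^{1+1/p}_{p,1}$ for $2<p<\infty$, where the CH and Novikov equations
are well-posed \cite{YYG}.
\end{remark}

\subsection{Main ideas}
We use the Liouville transformation $y=\tanh x$ from the spectral
theory of GX \cite{LS1}. In a region where $n=0$, the transformed graph
of $u$ moves by projective maps of the plane. This is a form of the
classical projective symmetry of the inviscid Burgers equation.
It allows us to replace a straight piece of the graph by a polygon,
or a corner by a smooth arc, without changing the solution elsewhere.
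A related fact for peakons is that a group of adjacent peakons in one
component acts on the others like a single peakon \cite{SL}.

A tent whose apex is sent to infinity by the projective flow gives an
unbounded Lipschitz solution. Rounding the apex destroys the blow-up,
because only one characteristic reaches infinity. The main step is to
resolve the apex into several corners, some in $u$ and some in $v$, so
that a whole interval of characteristics reaches infinity.
This requires six pairs of slopes that are compatible around a closed
cycle, and we give them by explicit formulas. All corners can then be
rounded.

For Theorems~\ref{thm:critical} and \ref{thm:limit}, we start from the
quantity $nu_x+\rho^2$ and the convolution estimates of S.~Liu and Yin
\cite{LY2,LY3}. We use the primitive $r$ of this quantity. The functions
$(u,v,u_x,v_x,r)$ satisfy a closed system without loss of derivatives,
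and this system is the same for GX and for 3DP. For GX, $r$ measures
the area swept out by the curve $x\mapsto(u_x,v_x)$, up to lower-order
terms. Small fast loops carry a nonzero area, as is familiar from rough
path theory \cite{Lyons}, and this area acts as the density $\rho^2$.
A large density amplifies small data and creates a background in
which the tent can be inserted.

Section~\ref{sec:prelim} describes the projective flow and the
rounding of corners. Theorem~\ref{thm:blowup} is proved in
Section~\ref{sec:blowup}, Theorems~\ref{thm:critical}(ii) and
\ref{thm:limit} in Section~\ref{sec:area}, and
Theorem~\ref{thm:critical}(i) in Section~\ref{sec:density}.
Section~\ref{sec:examples} contains three examples.

\section{Preliminaries}\label{sec:prelim}

The following is the only result on the Cauchy problem that we quote.

\begin{lemma}[\cite{HM}, {\cite[Section~3]{LY3}}]\label{lem:cauchy}
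Data in $(H^\infty)^2$ give a unique maximal smooth solution of
\eqref{gx}. The lifespan is lower semicontinuous with respect to the
$(H^2)^2$ norm of the data. If $T^*<\infty$, then
$\|u(t)\|_{W^{1,\infty}}+\|v(t)\|_{W^{1,\infty}}$ is unbounded on
$[0,T^*)$.
\end{lemma}

\subsection{The projective flow}
Set $y=\tanh x$, $u=U\cosh x$, and $v=V\cosh x$. Then
$m=-U_{yy}/\cosh^3x$, $n=-V_{yy}/\cosh^3x$, and
$uv\partial_x=UV\partial_y$. System \eqref{gx} becomes
\begin{equation}\label{flat}
\begin{cases}
U_{yyt}+UVU_{yyy}+3VU_yU_{yy}=0,\\[2pt]
V_{yyt}+UVV_{yyy}+3UV_yV_{yy}=0,
\end{cases}
\qquad -1<y<1.
\end{equation}
A \emph{characteristic} is a solution of $y'=UV$, and a \emph{strip}
is the closed region between two characteristics. The word
\emph{affine} always means affine in $y$, with coefficients that are
smooth in $t$. Define
\[
\cL(U,V)=U_t+(VU_y-UV_y)U.
\]

Suppose that $V=q(t)y+b(t)$ in some region. There the second equation
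in \eqref{flat} is trivial, and the left side of the first equals
$\partial_y^2\cL(U,V)$. Hence \eqref{flat} is equivalent to
\begin{equation}\label{scalar}
\cL(U,V)=c_0(t)+c_1(t)y
\end{equation}
for some $c_0,c_1$. A function $U$ solves this first-order equation if
and only if its graph is carried by the flow of
\[
y'=(qy+b)U,\qquad U'=qU^2+c_0+c_1y.
\]
In homogeneous coordinates $(y,U)=(Y/w,Z/w)$, this flow is linear:
\begin{equation}\label{linear}
w'=-qZ,\qquad Y'=bZ,\qquad Z'=c_0w+c_1Y.
\end{equation}
Along a trajectory in the finite plane we may take
$w=\exp(-\int qU\,dt)>0$. Taking nonnegative combinations of two
solutions of \eqref{linear}, we obtain the following property.
\begin{quote}
The segment joining two trajectories consists of trajectories.
If the two trajectories have different $y$ coordinates, then the affine
function through them, called their \emph{chord}, solves \eqref{scalar}.
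\end{quote}
The same statements hold with $U$ and $V$ interchanged.

\subsection{Polygonal solutions}
A \emph{polygonal solution} on $[0,T)$ is a continuous pair $(U,V)$
with a strip $\Sigma$ and characteristics $\gamma_1<\dots<\gamma_N$ in
the interior of $\Sigma$, subject to the following conditions.
Away from the curves $\gamma_i$, the pair is a $C^\infty$ solution of
\eqref{flat}. It is affine on each of the $N+1$ parts of $\Sigma$.
At each $\gamma_i$, one of the following holds:
\begin{itemize}
\item $V$ is the same affine function on both sides, and the affine
expressions $U_1,U_2$ of $U$ satisfy $\cL(U_1,V)=\cL(U_2,V)$;
\item $U$ is the same affine function on both sides, and the affine
expressions $V_1,V_2$ of $V$ satisfy $\cL(V_1,U)=\cL(V_2,U)$.
\end{itemize}
Since $UV$ is locally Lipschitz in $y$, characteristics in $\Sigma$
exist on $[0,T)$ and do not meet.

\begin{lemma}[Rounding of corners]\label{lem:round}
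Let $(U,V)$ be a polygonal solution on $[0,T)$. Choose disjoint strips
$\Sigma_i\subset\Sigma$ containing $\gamma_i$ in their interiors.
There is a $C^\infty$ solution of \eqref{flat} on $[0,T)$ that equals
$(U,V)$ outside these strips. In $\Sigma_i$, only the component with
the corner is changed. Its new graph is convex or concave, lies in the
triangle spanned by the two sides of the corner, and agrees with these
sides near the ends. In particular, the bounds and the total variation
of its slope are unchanged.
\end{lemma}

\begin{proof}
Suppose that $V$ is affine on $\Sigma_i$ and that $U$ has a nontrivial
corner. Both sides of the corner solve the same equation
\eqref{scalar}. At $t=0$, mollify $U$ with an even nonnegative kernel
of small support. This gives a smooth convex or concave arc in the
triangle, which agrees with the sides near the ends.

Transport the arc by \eqref{linear}. For $t<T$ we have $w>0$ at the
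three vertices, and hence on the triangle. The triangle is therefore
mapped projectively and diffeomorphically onto the triangle at time $t$.
A tangent line of the initial arc either contains a side, or meets the
two sides at points other than the corner. The image line has the same
property. As the two sides lie over adjacent intervals of the $y$ axis,
the image line is not vertical.

Thus the transported arc is the graph of a function that is smooth in
$(t,y)$. It solves \eqref{scalar} and agrees with $U$ near the boundary
of $\Sigma_i$. The strips are disjoint, so all corners can be treated
in this way at once.
\end{proof}

\section{Amplitude blow-up}\label{sec:blowup}

We first show how to insert a singularity into a given solution.
We then construct backgrounds with compact support.

\subsection{Insertion of a tent}
Let $(U^0,V^0)$ be a $C^\infty$ solution of \eqref{flat} on
$[0,T]\times(-1,1)$ that is affine on a strip $\Sigma$.
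Let $y_-<y_+$ be characteristics in the interior of $\Sigma$.
On $\Sigma$, write
\[
U^0_y=p,\qquad V^0=qy+b,\qquad \cL(U^0,V^0)=c_0+c_1y.
\]
Let $(w,Y,Z)$ solve \eqref{linear} with $(w,Y,Z)(T)=(0,0,1)$.
Set $\tau=T-t$, and assume the following for some integer $k\ge1$.
\begin{enumerate}
\item[(H1)] The functions $Z$ and $w/\tau^k$ are smooth and positive
on $[0,T]$.
\item[(H2)] The function $h=Y/w$ extends continuously to $[0,T]$, and
$y_-<h<y_+$ on $[0,T]$.
\item[(H3)] We have $h'\ne0$ on $[0,T)$.
\end{enumerate}
Put $a=Z/w$. We call the trajectory $(h,a)$ the \emph{apex}.
Let $\Theta(t,\cdot)$ be the continuous function that equals $U^0$
outside $(y_-,y_+)$, is affine on $[y_-,h]$ and on $[h,y_+]$, and has the
value $a$ at $h$. Denote its slopes on these two intervals by $p_-$ and
$p_+$. Define
\begin{equation}\label{slopes}
\begin{gathered}
\beta_\pm=|y_\pm-h|\exp\Bigl(-\int_0^tq\,U^0(t',y_\pm)\,dt'\Bigr),
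\qquad I_\pm=\int_t^TZw\beta_\pm\,dt',\\
\delta_\pm=-\frac{w^2\beta_\pm}{I_\pm},\qquad
q_\pm=q+\delta_\pm,\qquad
p_*=\frac{p_+\delta_+-p_-\delta_-}{\delta_+-\delta_-}.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:tent}
Assume {\rm(H1)--(H3)}. Then $\delta_+\ne\delta_-$ on $[0,T)$, and there
is a $C^\infty$ solution $(U,V)$ of \eqref{flat} on $[0,T)\times(-1,1)$
that equals $(U^0,V^0)$ outside $\Sigma$, such that
$U-\Theta$, $V$, and $V_y$ are bounded on $\Sigma\cap\{t<T\}$.
At $t=0$,
\begin{equation}\label{small}
\begin{aligned}
&\|(U-U^0)_{yy}\|_{L^1}+\|(V-V^0)_{yy}\|_{L^1}\\
&\qquad\le C\bigl(|p|+|p_+|+|p_-|+|p_*|+|\delta_+|+|\delta_-|\bigr),
\end{aligned}
\end{equation}
where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
Set $\nu=V^0(t,h)$. Since the apex is a trajectory,
\begin{equation}\label{apex}
h'=a\nu,\qquad w'=-aqw.
\end{equation}
By (H3), $\nu$ has no zero on $[0,T)$.

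\proofstep{Step 1. Compatible slopes.}
For functions $\sigma(t)$ and $\kappa(t)$, write
\[
U[\sigma]=a+\sigma(y-h),\qquad V[\kappa]=\nu+\kappa(y-h).
\]
Thus $V^0=V[q]$, and the sides of the tent are $U[p_\pm]$.
Using $h'=a\nu$, we find
\begin{equation}\label{Llines}
\begin{aligned}
\cL(U[\sigma],V[\kappa])
&=a'-a^2\kappa+(\sigma'+\nu\sigma^2-a\kappa\sigma)(y-h),\\
\cL(V[\kappa],U[\sigma])
&=\nu'-\nu^2\sigma+(\kappa'+a\kappa^2-\nu\sigma\kappa)(y-h).
\end{aligned}
\end{equation}
We say that $\sigma_1,\sigma_2$ are \emph{compatible over} $\kappa$ if
they give the same value in the first line. Compatibility of
$\kappa_1,\kappa_2$ over $\sigma$ refers to the second line.
The two conditions read
\begin{align}
(\sigma_1-\sigma_2)'
&=\bigl(a\kappa-\nu(\sigma_1+\sigma_2)\bigr)(\sigma_1-\sigma_2),
\label{compU}\\
(\kappa_1-\kappa_2)'
&=\bigl(\nu\sigma-a(\kappa_1+\kappa_2)\bigr)(\kappa_1-\kappa_2).
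\label{compV}
\end{align}
We claim that neighbouring pairs $(\sigma,\kappa)$ in the cycle
\begin{equation}\label{cycle}
(p_-,q),\quad(p_-,q_-),\quad(p_*,q_-),\quad
(p_*,q_+),\quad(p_+,q_+),\quad(p_+,q)
\end{equation}
are compatible over their common entry.

The sides of the tent are chords, so
\begin{equation}\label{sides}
\cL(U[p_\pm],V^0)=\cL(U^0,V^0).
\end{equation}
Hence $p_+,p_-$ are compatible over $q$. Also $p_+\ne p_-$ on $[0,T)$.
Otherwise the apex would lie on the segment joining the two base
trajectories and would stay on it, contrary to $a\to\infty$.

A curve $y=h+d$ is a characteristic of $(U[\sigma],V[\kappa])$ exactly
when
\begin{equation}\label{dist}
d'=(a\kappa+\nu\sigma)d+\sigma\kappa d^2.
\end{equation}
For $d=y_\pm-h$, this says that $d'/d=qU^0(t,y_\pm)+\nu p_\pm$.
Therefore $\beta_\pm'=\nu p_\pm\beta_\pm$. Set
\[
\alpha_\pm=I_\pm/w,\qquad \beta_*=\beta_-I_+-\beta_+I_-.
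\]
The ratio $\beta_+/\beta_-$ is strictly monotone, because its
logarithmic derivative is $\nu(p_+-p_-)$. Consequently,
\[
\beta_*(t)=\int_t^T(Zw)(t')
\bigl(\beta_-(t)\beta_+(t')-\beta_+(t)\beta_-(t')\bigr)\,dt'\ne0,
\qquad t<T.
\]
The definitions \eqref{slopes} now give
\begin{equation}\label{differences}
\begin{gathered}
q_\pm-q=-\frac{w\beta_\pm}{\alpha_\pm},\qquad
q_+-q_-=\frac{\beta_*}{\alpha_+\alpha_-}\ne0,\\
p_*\beta_*=p_-\beta_-I_+-p_+\beta_+I_-,\qquad
p_*-p_\pm=(p_--p_+)\frac{w\alpha_\pm\beta_\mp}{\beta_*}.
\end{gathered}
\end{equation}
Since $I_\pm'=-Zw\beta_\pm=a\delta_\pm I_\pm$, we also have
\begin{equation}\label{logs}
\frac{w'}w=-aq,\qquad
\frac{\alpha_\pm'}{\alpha_\pm}=aq_\pm,\qquad
\frac{\beta_\pm'}{\beta_\pm}=\nu p_\pm,\qquad
\frac{\beta_*'}{\beta_*}=\nu p_*.
\end{equation}
Taking logarithmic derivatives in \eqref{differences}, we obtain
\begin{align*}
(\log|q_\pm-q|)'&=\nu p_\pm-a(q+q_\pm),\\
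(\log|q_+-q_-|)'&=\nu p_*-a(q_++q_-),\\
(\log|p_*-p_\pm|)'
&=\bigl(aq-\nu(p_++p_-)\bigr)-aq+aq_\pm+\nu p_\mp-\nu p_*\\
&=aq_\pm-\nu(p_\pm+p_*).
\end{align*}
By \eqref{compU} and \eqref{compV}, these are the five remaining
compatibility conditions.

\proofstep{Step 2. Characteristics that follow the apex.}
By (H1), (H2), and $q=-w'/Z$, we have $\beta_\pm\asymp1$,
$I_\pm\asymp\tau^{k+1}$, and
\begin{equation}\label{orders}
\begin{gathered}
\alpha_\pm\asymp\tau,\qquad p_\pm=O(\tau^{-k}),\qquad
q,\ q_\pm=O(\tau^{k-1}),\\
\beta_*=O(\tau^{k+1}),\qquad p_*\beta_*=O(\tau).
\end{gathered}
\end{equation}
If $e'=(a\kappa+\nu\sigma)e$, then \eqref{dist} has the solutions
\[
d=\frac{\epsilon e}{1-\epsilon\int_0^t\sigma\kappa e\,dt'},
\qquad\epsilon\in\R.
\]
By \eqref{logs}, we may take $e=\alpha_\pm\beta_\pm$ for the pair
$(p_\pm,q_\pm)$, and $e=\alpha_\pm\beta_*$ for the pair $(p_*,q_\pm)$.
In both cases $e$ has no zero on $[0,T)$, and $\sigma\kappa e$ is
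bounded by \eqref{orders}. For small $|\epsilon|$, the solution $d$
therefore exists on $[0,T)$ and lies between $\epsilon e/2$ and
$2\epsilon e$. Its sign is at our disposal.

We now work to the right of $h$; the left side is treated in the same
way. Choose a characteristic $y_1\in(h,y_+)$ of $(U[p_+],V^0)$.
The homogeneous coordinates of the corresponding trajectory are a
positive combination of those of the apex and of the base. Hence its
height is bounded and $y_1\to y_+(T)$. In particular, $y_1-h$ is
bounded below on $[0,T)$. Next, choose characteristics $y_2,y_3$ of
$(U[p_+],V[q_+])$ and $y_4$ of $(U[p_*],V[q_+])$, with successively
smaller values of $|\epsilon|$, such that on $[0,T)$
\begin{equation}\label{order}
0<y_{i+1}-h\le\tfrac12(y_i-h),\qquad i=1,2,3.
\end{equation}
By \eqref{orders},
\begin{equation}\label{top}
p_+(y_2-h)=O(1),\qquad (p_*-p_+)(y_4-h)=O(\tau^2).
\end{equation}

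\proofstep{Step 3. The polygonal solution.}
On $[h,y_+]$, define continuous functions by
\[
\widetilde U=\begin{cases}
U[p_*]&\text{on }[h,y_4],\\
\text{the chord}&\text{on }[y_4,y_3],\\
U[p_+]&\text{on }[y_3,y_+],
\end{cases}
\qquad
\widetilde V=\begin{cases}
V[q_+]&\text{on }[h,y_2],\\
\text{the chord}&\text{on }[y_2,y_1],\\
V^0&\text{on }[y_1,y_+].
\end{cases}
\]
Use $p_*,p_-,q_-$ in the same way on $[y_-,h]$, and keep $(U^0,V^0)$
outside $[y_-,y_+]$. We check the eleven corners.

On $[h,y_2]$, we have $\widetilde V=V[q_+]$. The functions $U[p_*]$ and
$U[p_+]$ solve the same equation \eqref{scalar} by Step~1. The chord
joins two trajectories of this equation, so it solves the equation too.
This gives the corner conditions at $y_3$ and $y_4$.
On $[y_3,y_+]$, we have $\widetilde U=U[p_+]$. The same argument with
the components interchanged gives the conditions at $y_1$ and $y_2$.
The condition at $y_+$ is \eqref{sides}. Near $h$, we have
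$\widetilde U=U[p_*]$ on both sides, and $q_+,q_-$ are compatible over
$p_*$. Thus $(\widetilde U,\widetilde V)$ is a polygonal solution.

By \eqref{order}, the slope of the chord in $\widetilde V$ differs from
$q$ by at most $|\delta_+|$. Likewise, the slope of the chord in
$\widetilde U$ differs from $p_+$ by at most $|p_*-p_+|$.
Hence $\widetilde V_y$ and $\widetilde V$ are bounded on $\Sigma$, and
\eqref{small} holds with total variations in place of $L^1$ norms.
By \eqref{top}, $\widetilde U-\Theta=O(\tau^2)$.

\proofstep{Step 4. Rounding.}
Apply Lemma~\ref{lem:round}. It preserves \eqref{small} and the bounds
on the second component. In each strip, it changes $\widetilde U$ by at
most the oscillation of $\widetilde U$ over that strip.
The strips around $y_3$ and $y_4$ lie in $[h,y_2]$, where this
oscillation is bounded by \eqref{top}. In the strip around $y_+$, the
three vertices have bounded height, as was shown for $y_1$ in Step~2.
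Therefore $U-\Theta$ is bounded.
\end{proof}

\subsection{Backgrounds with compact support}

\begin{lemma}\label{lem:background}
Let $q(t),b(t)$ be polynomials and $0<L<L'<1$. For some $t_0>0$, there
is a $C^\infty$ solution of \eqref{flat} on $[-t_0,t_0]\times(-1,1)$ that
vanishes for $|y|\ge L'$ and equals $(0,qy+b)$ for $|y|\le L$.
\end{lemma}

\begin{proof}
Call $V=qy+b$ \emph{admissible} if the conclusion holds for all $L<L'$.
The function $V=0$ is admissible.

Suppose that a solution equals an affine pair $(U_1,V)$ for
$|y|\le L_1$, and that $U_2$ is affine with $\cL(U_2,V)=\cL(U_1,V)$.
Let $L_2<L_1$. Solve \eqref{scalar} by characteristics, with smooth data
at $t=0$ that equal $U_2$ near $[-L_2,L_2]$ and $U_1$ near $\pm L_1$.
For small $|t|$, this gives a solution of \eqref{flat} that is
unchanged for $|y|\ge L_1$ and equals $(U_2,V)$ for $|y|\le L_2$.
We denote this replacement by $(U_1,V)\to(U_2,V)$. The second
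component can be replaced in the same way.

Let $V$ be admissible, let $e$ be an affine function independent of
$t$, and let $c\in\R$. Since $\cL(V,0)=V_t$, we have
$(0,V)\to(0,V+e)$. Next, put $\theta=1+\int_0^t(Ve_y-eV_y)\,dt'$, which
depends only on $t$, and $V_c=V+c\theta e$. Then
\[
\cL(e/\theta,V_c)=0=\cL(0,V_c),\qquad
\cL(V_c,e/\theta)=V_t-(\theta'/\theta)V
\]
for every $c$. Hence the replacements
\[
(0,V)\to(e/\theta,V)\to(e/\theta,V_c)\to(0,V_c)\to(0,V_c-ce)
\]
are allowed. Taking $e=1$ and $e=y$, we see that admissibility is
preserved by the linear maps
\begin{equation}\label{maps}
(q,b)\mapsto\Bigl(q,\ b-c\int_0^tq\Bigr),\qquad
(q,b)\mapsto\Bigl(q+c\int_0^tb,\ b\Bigr).
\end{equation}
Their inverses have the same form.

Let $\mathcal T$ be the linear space of polynomial pairs whose
multiples can be added to any admissible pair without losing
admissibility. It contains the constant pairs and is invariant under
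\eqref{maps}. With $(q,b)$ it therefore contains $(0,\int_0^tq)$ and
$(\int_0^tb,0)$. By induction on the degree, $\mathcal T$ contains all
polynomial pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
We first place the singular time at $t=0$, so that $\tau=-t$.
Let $L=\tanh\ell$. Lemma~\ref{lem:background} gives a solution on
$[-t_0,0]$, with $t_0<L$, that vanishes for $|y|\ge\tanh\ell'$ and
satisfies
\[
U^0=0,\qquad V^0=k\tau^{k-1}y-(k+1)\tau^k
\]
on a neighbourhood of $[-L,L]$. Take $y_\pm=\pm L$.
Here $c_0=c_1=0$, and
\[
(w,Y,Z)=(\tau^k,\tau^{k+1},1),\qquad h=\tau,\qquad a=\tau^{-k}.
\]
Thus (H1)--(H3) hold. Proposition~\ref{prop:tent} gives a $C^\infty$
solution on $[-t_0,0)$ with $V,V_y$ bounded and
\[
\tau^kU=\tau^k\Theta+O(\tau^k)=(1-|y|/L)_++O(\tau).
\]
In the original variables,
\[
\tau^ku=\frac{\sinh((\ell-|x|)_+)}{\sinh\ell}+O(\tau).
\]

System \eqref{gx} is invariant under time translations and under
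\begin{equation}\label{scaling}
(u,v)(t,x)\mapsto(\lambda u,\mu v)(\lambda\mu t,x),\qquad\lambda,\mu>0.
\end{equation}
Choose $\lambda\mu=t_0/T$, and then choose $\lambda$ to normalize the
profile. After a time translation, we obtain a $C^\infty$ solution on
$[0,T)$ with support in $[-\ell',\ell']$ and with the stated bounds.
By Lemma~\ref{lem:cauchy}, it is the maximal smooth solution with its
initial data.
\end{proof}

\section{The area variable and the 3DP limit}\label{sec:area}

In this section, $p=u_x$, $q=v_x$, and $D=\partial_t+uv\partial_x$.
For a smooth solution of \eqref{3dp}, set
\[
r=\int_{-\infty}^x(np+\rho^2)\,dx',\qquad
\tilde r=uv-pq-r=\int_{-\infty}^x(mq-\rho^2)\,dx'.
\]
Define $f_1=p(2uv-r)$, $f_2=u(2pq+r)$, and
\[
F=P*f_1+P_x*f_2,\qquad F^\sharp=P_x*f_1+P*f_2.
\]
Define $G$ and $G^\sharp$ in the same way, with $(u,p,r)$ and
$(v,q,\tilde r)$ interchanged.

\begin{lemma}\label{lem:closed}
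For every smooth solution of \eqref{3dp}, and in particular of
\eqref{gx}, the vector $W=(u,v,p,q,r)$ satisfies
\begin{equation}\label{closed}
\begin{aligned}
Du&=-F,&\qquad Dp&=-vp^2+u(uv-\tilde r)-F^\sharp,\\
Dv&=-G,& Dq&=-uq^2+v(uv-r)-G^\sharp,\\
&& Dr&=-uqr+qF^\sharp-vF.
\end{aligned}
\end{equation}
The right sides do not change when a constant is added to $r$.
\end{lemma}

\begin{proof}
Write $g=r_x=np+\rho^2$. The equation for $m$ and the identity
$q_x=v-n$ give
\begin{align*}
(1-\partial_x^2)Du&=Dm-(uv)_{xx}p-2(uv)_xp_x\\
&=-2uvp-ug-2(upq)_x=-f_1-\partial_xf_2.
\end{align*}
Thus $Du=-F$. Note that
\[
F_x=F^\sharp-f_2,\qquad F^\sharp_x=F-f_1.
\]
The equation for $p$ follows from $Dp=-F_x-(uv)_xp$.
The equations for $v$ and $q$ follow by symmetry.

Using $Dn=-3uqn+\rho^2v$ and $D\rho^2=-2(uv)_x\rho^2$, we compute
\[
(Dr)_x=Dg+(uv)_xg=-uqg+n(ur-F^\sharp).
\]
On the other hand,
\begin{align*}
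\partial_x\bigl(q(F^\sharp-ur)-vF\bigr)
&=-uqg+n(ur-F^\sharp)\\
&\quad+\bigl(vf_2-qf_1-uvr-pqr\bigr),
\end{align*}
and the last bracket is zero. Integration from $-\infty$ gives the
equation for $r$.

Finally, replacing $(r,\tilde r)$ by $(r+c,\tilde r-c)$ leaves $F,G$
unchanged and replaces $F^\sharp,G^\sharp$ by $F^\sharp+cu$,
$G^\sharp-cv$. These changes cancel in \eqref{closed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}(ii)]
If $u_0=0$ or $v_0=0$, the solution is stationary. Otherwise,
by \eqref{scaling}, we may assume that
$\|u_0\|_{H^{3/2}}=\|v_0\|_{H^{3/2}}=1$.

\proofstep{Step 1. A closed convolution estimate.}
Put $\zeta=(1,q,r)^\top$ and $\eta=(1,p,\tilde r)^\top$.
By \eqref{closed},
\[
(D+uq)\zeta=A\zeta,\qquad
A=\begin{pmatrix}
0&u&0\\ uv^2-G^\sharp&0&-v\\ -vF&F^\sharp&0
\end{pmatrix}.
\]
By symmetry, $(D+vp)\eta=B\eta$ with the analogous matrix $B$.
The product $N=|\zeta|\,|\eta|$ therefore satisfies
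\begin{equation}\label{N}
N_t+(uvN)_x\le(|A|+|B|)N.
\end{equation}
Set $\Lambda=\|u\|_{L^\infty}+\|v\|_{L^\infty}+\|P*N\|_{L^\infty}\ge1$.
Each of the functions $p$, $q$, $r$, $\tilde r$, $pq$, $pr$, and
$q\tilde r$ is bounded in modulus by $N$. Since $|P_x|\le P$, the terms
$F,F^\sharp,G,G^\sharp$ are bounded by $C\Lambda^3$, and
$|A|+|B|\le C\Lambda^4$. Convolving \eqref{N} with $P$ and integrating
the equations for $u,v$ along characteristics, we get
\[
\Lambda(t)\le\Lambda(0)+C\int_0^t\Lambda^5\,dt'.
\]
Hence $\Lambda(t)\le2\Lambda(0)$ for $t<T^*$ with
$t\le c\Lambda(0)^{-4}$.

\proofstep{Step 2. The initial value.}
At $t=0$, the functions $u,v$ are bounded in $L^\infty$ and $p,q$ are
bounded in $L^2\cap L^4$, by absolute constants. Also
\[
N\le C(1+p^2+q^2+p^2q^2+u^2v^2+r^2).
\]
It remains to bound $r$ in $L^2+L^\infty$. By interpolation between
$L^2$ and $H^1$, functions in $H^1$ or in $W^{1,\infty}$ are multipliers
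of $H^{1/2}$. With $g=np$, this gives
\[
\Bigl|\int g\varphi\,dx\Bigr|
\le\|n\|_{H^{-1/2}}\|p\varphi\|_{H^{1/2}}
\le C\min\{\|\varphi\|_{H^1},\|\varphi\|_{W^{1,\infty}}\}.
\]
Now write $r=\int_{-\infty}^xP*g\,dx'-P_x*g$. The first term is the
integral of $g$ against a function bounded in $W^{1,\infty}$, so it is
bounded in $L^\infty$. The second is bounded in $L^2$, since $g$ is
bounded in $H^{-1}$. Thus $\Lambda(0)\le C$.
\end{proof}

The next lemma uses Lagrangian variables in the manner of
\cite{BC,YYG}.

\begin{lemma}[Stability]\label{lem:stability}
Let $\overline W=(\bar u,\bar v,\bar u_x,\bar v_x,\bar r)$ be of class
$C^1$ on $[0,T]\times\R$, with $|\overline W|+|\overline W_x|\le M$.
Suppose that it satisfies \eqref{closed} up to an error of supremum
norm at most $\epsilon$. Let $W$ belong to a smooth solution of
\eqref{gx} with $\|W(0)-\overline W(0)\|_{L^\infty}\le\epsilon$.
If $\epsilon\le\epsilon_0(M,T)$, then $T^*>T$ and, on $[0,T]\times\R$,
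\[
|W-\overline W|+|u_t-\bar u_t|+|v_t-\bar v_t|\le C(M,T)\epsilon.
\]
\end{lemma}

\begin{proof}
Let $X(t,\xi)$ be the flow of $uv$, and put
$\Xi=(X-\xi,X_\xi,W\circ X)\in(L^\infty)^7$. We have
\[
(P*f)(X(\xi))=\frac12\int_\R
\exp\Bigl(-\Bigl|\int_{\xi'}^\xi X_\xi\Bigr|\Bigr)
f(X(\xi'))\,X_\xi(\xi')\,d\xi'.
\]
The formula for $P_x*f$ has the extra factor $-\sgn(\xi-\xi')$.
Together with $X_t=(uv)\circ X$ and $X_{\xi t}=((uq+vp)\circ X)X_\xi$,
system \eqref{closed} thus becomes an autonomous equation
$\Xi'=\mathcal F(\Xi)$. The map $\mathcal F$ is Lipschitz on bounded
subsets of $(L^\infty)^7$ on which $X_\xi\ge c>0$. Indeed, two of the
exponential kernels then differ by at most
\[
|\xi-\xi'|\,e^{-c|\xi-\xi'|}\,\|X_\xi-\overline X_\xi\|_{L^\infty}.
\]

The vector $\overline\Xi$ built from $\overline W$ stays in such a set,
with bounds depending only on $M$ and $T$. It solves the same equation
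with error $O(\epsilon)$. Gronwall's inequality and a continuity
argument give $\|\Xi-\overline\Xi\|_{L^\infty}\le C\epsilon$ for $t\le T$,
$t<T^*$. By Lemma~\ref{lem:cauchy}, $T^*>T$.
Since $\overline W$ is Lipschitz in $x$, we obtain
$|W-\overline W|\le C\epsilon$. The bounds on the time derivatives follow
from $u_t=-uvp-F$ and $v_t=-uvq-G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Write $A_j=u_0^j-u_0$ and $B_j=v_0^j-v_0$. Both are $O(j^{-1/2})$ in
$H^1\cap W^{1,\infty}$. Let $r^j$ be the area variable of the GX
solution, and $r$ that of the 3DP solution. At $t=0$,
\[
r^j-r=\int_{-\infty}^x
\bigl(n_0A_j'+u_0'(B_j-B_j'')+A_j'(B_j-B_j'')-\rho_0^2\bigr)\,dx'.
\]
The first two terms contribute $O(j^{-1/2})$, after one integration by
parts in $u_0'B_j''$. Moreover,
\[
A_j'(B_j-B_j'')-\rho_0^2=\rho_0^2\cos2jx+O_{L^1}(j^{-1}),
\]
and the primitive of this function is $O(j^{-1})$. Hence
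\begin{equation}\label{initial}
\|W^j(0)-W(0)\|_{L^\infty}\le Cj^{-1/2}.
\end{equation}
By Lemma~\ref{lem:closed}, the 3DP solution satisfies \eqref{closed}
exactly. Lemma~\ref{lem:stability} gives the existence statement and
the estimate. It also gives $r^j\to r$ uniformly, and differentiation
yields the last assertion.
\end{proof}

\section{Density of amplitude blow-up}\label{sec:density}

We return to the notation of Section~\ref{sec:blowup}.

\begin{proof}[Proof of Theorem~\ref{thm:critical}(i)]
We construct a 3DP solution with small initial velocities for which
(H1)--(H3) hold and the right side of \eqref{small} is small.
We then realize it approximately by a GX solution and insert the tent.
By Lemma~\ref{lem:cauchy}, we may assume that
$u_*,v_*\in C_c^\infty$.

\proofstep{Step 1. A linear 3DP solution.}
When $u\equiv0$, system \eqref{3dp} reduces to
\[
\rho_t=0,\qquad v_t=P*(\rho^2v).
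\]
Fix an even function $\rho_1\in C_c^\infty$, not identically zero, that
vanishes on $[-2,2]$. The operator $f\mapsto\rho_1P*(\rho_1f)$ is
compact and self-adjoint on $L^2$, with quadratic form
$\|\rho_1f\|_{H^{-1}}^2$. It has infinite rank on the even functions and
on the odd functions. Thus each class contains eigenfunctions $f$ with
arbitrarily small eigenvalues $\mu>0$.

For such an $f$, the function $\phi=P*(\rho_1f)$ is a nonzero Schwartz
function with $P*(\rho_1^2\phi)=\mu\phi$. It solves
$\phi-\phi''=\mu^{-1}\rho_1^2\phi$. By uniqueness for this ODE, it is a
nonzero multiple of $\cosh x$ or $\sinh x$ on $[-2,2]$.
Choose odd $\phi_1,\phi_2$ and an even $\phi_0$, with eigenvalues
\[
\mu_1<\mu_2,\qquad 0<\mu_0<\min\{\mu_1,\mu_2-\mu_1\},
\]
normalized so that $\phi_1=\phi_2=\sinh x$ and $\phi_0=\cosh x$ on
$[-2,2]$.

For large $R$, put $E_\mu(t)=e^{-R^2\mu(T-t)}$ and
\[
v^\flat=R\,\partial_t\Bigl(-\tfrac12E_{\mu_0}\phi_0
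-(R^4-1)E_{\mu_1}\phi_1+R^4E_{\mu_2}\phi_2\Bigr).
\]
Then $(R\rho_1,0,v^\flat)$ is a smooth solution of \eqref{3dp}.
Its momentum is supported in $\operatorname{supp}\rho_1$, and
$v^\flat(0)\to0$ in every Sobolev norm as $R\to\infty$.
For $|x|\le2$, we have $U^\flat=0$ and $V^\flat=Y'-w'y$, where
\[
w=R\bigl(1-E_{\mu_1}+R^4(E_{\mu_1}-E_{\mu_2})\bigr),\qquad
Y=\tfrac R2(1-E_{\mu_0}).
\]
So $(w,Y,1)$ is the solution of \eqref{linear} with terminal value
$(0,0,1)$, and (H1) holds with $k=1$. Furthermore,
\[
\frac1h=2\,\frac{1-E_{\mu_1}}{1-E_{\mu_0}}
+2R^4E_{\mu_1}\frac{1-E_{\mu_2-\mu_1}}{1-E_{\mu_0}}.
\]
For $\mu>\mu_0$, the function $(1-e^{-\mu z})/(1-e^{-\mu_0z})$ is smooth
and larger than $1$ on $[0,\infty)$. Its logarithmic derivative is
\[
\frac{\mu}{e^{\mu z}-1}-\frac{\mu_0}{e^{\mu_0z}-1}<0,
\]
with the value $(\mu_0-\mu)/2$ at $z=0$. It follows that
\begin{equation}\label{strict}
0<h<\tfrac12,\qquad h'<0\qquad\text{on the closed interval }[0,T].
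\end{equation}
Thus (H2) and (H3) hold with $y_\pm=\pm3/4$.

We evaluate \eqref{slopes} at $t=0$ as $R\to\infty$. We have
$\beta_\pm=3/4\mp h$, $h(0)\to1/2$, and $w(0)/R\to1$. Also
\[
I_\pm(0)=\int_0^T\bigl(\tfrac34w\mp Y\bigr)\,dt
=\tfrac34\bigl(\mu_1^{-1}-\mu_2^{-1}+o(1)\bigr)R^3.
\]
Hence $p=0$, the numbers $p_\pm(0)$ and $\delta_\pm(0)$ are $O(R^{-1})$,
and $\delta_+(0)/\delta_-(0)\to1/5$. The last limit shows that
$p_*(0)=O(R^{-1})$. Therefore
\begin{equation}\label{Rsmall}
\bigl(|p|+|p_+|+|p_-|+|p_*|+|\delta_+|+|\delta_-|\bigr)(0)\le C_0/R,
\end{equation}
with $C_0$ independent of $R$.

\proofstep{Step 2. The GX background.}
Fix $R$, and consider the GX data
\begin{align*}
u_0^j&=u_*(x+j)+\sqrt2\,j^{-3/2}R\rho_1\sin jx,\\
v_0^j&=v_*(x+j)+v^\flat(0,x)+\sqrt2\,j^{-3/2}R\rho_1\cos jx.
\end{align*}
Let $W_*$ and $W^\flat$ be the vectors of Lemma~\ref{lem:closed} for the
GX solution with data $(u_*,v_*)$ and for the solution of Step~1. Put
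\[
\overline W^j(t,x)=W_*(t,x+j)+W^\flat(t,x).
\]
For large $j$, the supports of $\rho_1$ and of $(u_*,v_*)(\cdot+j)$ are
disjoint. So the initial density $nu_x$ has no cross terms, and
\eqref{initial} gives $\|W^j(0)-\overline W^j(0)\|_{L^\infty}\to0$.

Uniformly in $t\in[0,T]$, we have $W^\flat\to0$ as $x\to-\infty$ and
$W_*\to(0,0,0,0,c)$ as $x\to+\infty$, and the first derivatives tend to
zero. Here $c$ is independent of $t$, by the last equation in
\eqref{closed}. Thus $\overline W^j$ is $C^1$-close to
$W_*(t,\cdot+j)$ for $x\le-j/4$, and to $W^\flat+(0,0,0,0,c)$ for
$x\ge-3j/4$. Both of these solve \eqref{closed}, by
Lemma~\ref{lem:closed}. Since $P$ decays exponentially,
$\overline W^j$ solves \eqref{closed} with an error that tends to zero
uniformly.

By Lemma~\ref{lem:stability}, for large $j$ the GX solution $(u^j,v^j)$
exists beyond time $T$. It converges to $(0,v^\flat)$, together with
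its first derivatives, uniformly on compact subsets of $[0,T]\times\R$.
Its momenta vanish on the strip $\Sigma$ between the characteristics
from $x=\pm2$. Hence its Liouville transform is affine on $\Sigma$.
Evaluating at $x=\pm1$, we see that the coefficients of these affine
functions converge in $C^1[0,T]$ to those of Step~1.

It follows that $q,b$ converge in $C^1$ and that $c_0,c_1\to0$ uniformly.
By \eqref{linear}, $Z\to1$ in $C^1$, and $w,Y$ converge in $C^2$.
Since $w(T)=Y(T)=0$, the quotients $w/\tau$ and $Y/\tau$ converge in
$C^1[0,T]$, and so does $h$. The characteristics $y_\pm$ from
$y=\pm3/4$ converge uniformly to $\pm3/4$. By \eqref{strict},
conditions (H1)--(H3) hold for large $j$, with $k=1$.
The quantities \eqref{slopes} converge at $t=0$, so \eqref{Rsmall} holds
with $2C_0$ in place of $C_0$.

\proofstep{Step 3. Insertion of the singularity.}
Apply Proposition~\ref{prop:tent} to this background. It changes each
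component of the data by a smooth function $f$ supported in $[-2,2]$.
By \eqref{small}, $\|f''\|_{L^1}\le C/R$, with $C$ independent of $R$
and $j$. Hence $|\widehat f(\xi)|\le CR^{-1}(1+\xi^2)^{-1}$, and
\[
\|f\|_{H^s}+\|f\|_{W^{1,\infty}}\le C_s/R,\qquad s<3/2.
\]
The new data are Schwartz functions, and the new solution is smooth on
$[0,T)$. For $|y|\le1/2$, it satisfies
\[
U\ge\Theta-C\ge\frac{c}{T-t}-C.
\]
In particular, its lifespan is $T$.

Choose $R$ so large that the functions $f$ and $v^\flat(0)$ have total
norm less than $\varepsilon/2$ in $H^s\cap W^{1,\infty}$.
Then choose $j$ so large that Step~2 applies and the oscillatory terms
have total norm less than $\varepsilon/2$. Translating the solution by
$j$ completes the proof.
\end{proof}

\section{Examples}\label{sec:examples}
The first example explains why the apex must be resolved, the second
makes the resolution explicit, and the third concerns H\"older and
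Besov data.

\begin{example}[A tent with an unresolved apex]
Let $v\in C_c^\infty$ be independent of $t$ and equal to $\sinh x$ near
$[-\ell,\ell]$, and let
\[
u(t,x)=\frac{\sinh((\ell-|x|)_+)}{(1-t)\sinh\ell}.
\]
Then $V=y$ near the support of $U$, and $\cL(U,V)=0$. This is a
polygonal solution with three corners, and it is unbounded as
$t\uparrow1$. Along characteristics, $U=U_0/(1-tU_0)$.
After the corners are rounded, $\max U_0<1$. The resulting smooth
solution therefore stays bounded up to $t=1$, when its flanks become
vertical. Here $h\equiv0$, so {\rm(H3)} fails.
\end{example}

\begin{example}[The resolved apex for $k=1$]
In the proof of Theorem~\ref{thm:blowup} with $k=1$, we have $h=\tau$,
$a=1/\tau$, $\nu=-\tau$, and $q=1$. Formulas \eqref{slopes} give
\[
p_\pm=\mp\frac1{\tau(L\mp\tau)},\qquad
q_\pm=-\frac{3L\mp4\tau}{3L\mp2\tau},\qquad
p_*=\frac3{\tau^2}.
\]
The cycle \eqref{cycle} can now be checked directly from
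\eqref{Llines}. For instance,
$\kappa'+a\kappa^2-\nu p_*\kappa=-2/\tau$ for both $\kappa=q_+$ and
$\kappa=q_-$, while
\[
\sigma'+\nu\sigma^2-aq_\pm\sigma=\mp\frac6{\tau^2(3L\mp2\tau)}
\]
for both $\sigma=p_\pm$ and $\sigma=p_*$. The corners $y_2,y_3$ follow
the apex at a distance of order $\tau$, and $y_4$ follows it at a
distance of order $\tau^4$.
\end{example}

\begin{example}[Ill-posedness below the exponent $3/2$]\label{ex:holder}
With $\rho_1,\phi_0,\mu_0$ as in Section~\ref{sec:density},
\[
(\rho,u,v)=\bigl(R\rho_1,\ 0,\ R^{-1}e^{R^2\mu_0t}\phi_0\bigr)
\]
solves \eqref{3dp}. Fix $t_1>0$, $s<3/2$, and $1\le p,r\le\infty$.
Apply Theorem~\ref{thm:limit} on $[0,t_1]$, with $j=j(R)$ sufficiently
large. As $R\to\infty$, we obtain Schwartz data for \eqref{gx} that
tend to zero in $(B^s_{p,r})^2$. Their solutions are smooth on
$[0,t_1]$ and satisfy
\[
\inf_{|x|\le2}v^j(t_1,x)\longrightarrow\infty.
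\]
Thus the solution map is discontinuous at zero in $(B^s_{p,r})^2$,
even as a map into distributions.
\end{example}

\end{document}
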